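\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Arr}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\IC}{\mathit{IC}}
\newcommand{\IH}{\mathit{IH}}
\newcommand{\thei}{\sqrt{-1}\,}
\newcommand{\intf}[1]{\langle #1\rangle}
\newcommand{\tS}{\widetilde{\Sigma}}
\newcommand{\Vb}{V_{\mathrm b}}
\DeclareMathOperator{\Real}{Re}
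\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Covers branching along a real arrangement]
{Topology of finite covers branching along a real hyperplane arrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary finite cover of complex affine space branching along an arbitrary
real hyperplane arrangement, we express the integral middle intersection homology
and its intersection form in terms of the bounded faces.
In dimension two we deduce the second homology lattice of the resolution,
with no restriction on the multiple points or on the cover.
For double covers branching along a simple arrangement in any dimension,
we give an integral basis of the middle homology of the toroidal crepant resolutions,
together with its Gram matrix.
This extends a theorem of Shimada on double planes branching along nodal arrangements.
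\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
A computation of periods starts from cycles that generate the middle homology
of a variety, and from their intersection numbers.
When the variety covers an affine space and branches along real hyperplanes,
the bounded chambers supply natural candidates.
Cynk and van Straten~\cite{CvS} integrated over such cycles on double octics,
and asked for a combinatorial rule for their intersection numbers.
Shimada~\cite{Sh} treated the minimal resolution of a double plane
branching along a nodal real line arrangement.
He proved that the second homology is freely generated by the exceptional curves
and one sphere for each bounded chamber, and he found the Gram matrix.

In that theorem the arrangement is nodal, the degree is two, and the dimension is two.
We remove all three restrictions at once for integral intersection homology
(Theorem~\ref{thm:IH}).
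For the homology of a resolution, we remove the first two in Theorem~\ref{thm:surface},
and the third in Theorem~\ref{thm:crepant}.

Let $\Arr$ be a finite set of affine hyperplanes in the oriented space $\RR^n$.
It cuts $\RR^n$ into closed convex polyhedra, called \emph{faces}.
Those of dimension $0$, $1$, $n$ are the \emph{vertices}, \emph{edges}, \emph{chambers}.
We assume that there is a vertex, since otherwise no face is bounded.
Every face $F$ then contains a vertex. We write $F^\circ$ for its relative interior.
Let $U\subset\CC^n$ be the complement of the complexified hyperplanes, and let
\[
\pi\colon W\to\CC^n
\]
be a finite surjective morphism from a normal variety, \'etale over $U$.
It need not be Galois.

A \emph{sheet} over a chamber $C$ is a component of $\pi^{-1}(C^\circ)$, oriented by $\pi$.
Let $V_C$ be the free $\ZZ$-module on the sheets over $C$, and put
\[
\Vb:=\bigoplus_{C\ \mathrm{bounded}}V_C,\qquad V_F:=\bigoplus_{C\supset F}V_C .
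\]
We write $(\ ,\ )$ for the inner product in which the sheets are orthonormal,
and $a_F\in V_F$ for the part of $a\in \Vb$ lying over the chambers that contain $F$.
The group $H_n(W;\ZZ)$ is the submodule $Z\subset\Vb$ of cycles
(Section~\ref{subsec:sheaves}).

\begin{definition}
For a sheet $s$ over $C$, let $T_{C'C}\,s$ be the sheet over $C'$ reached from $s$
by a positive half-turn around each hyperplane that separates $C$ from $C'$
(see Section~\ref{subsec:turns}).
The \emph{local Varchenko operator} of a face $F$ is
\[
B_F\colon V_F\to V_F,\qquad B_F\,s:=\sum_{C'\supset F}T_{C'C}\,s\quad(s\in V_C).
\]
\end{definition}

Let $\IH_n(W;\ZZ)$ be the intersection homology of middle perversity with compact supports.
Our first theorem needs no further hypothesis.
In particular, the operators $B_F$ may be singular.

\begin{theorem}\label{thm:IH}
\begin{enumerate}[{\rm (1)}]
\item The natural map to $H_n(W;\ZZ)$ identifies $\IH_n(W;\ZZ)$ with the free module
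\[
\{\,a\in\Vb\mid a_P\in B_PV_P\ \text{for every vertex $P$}\,\}.
\]
Its elements satisfy $a_F\in B_FV_F$ for every face $F$.
\item Let $a,b\in\IH_n(W;\ZZ)$, and choose any $\alpha_F\in V_F$ with $B_F\alpha_F=a_F$.
Then
\begin{equation}\label{eq:main}
\intf{a,b}=(-1)^{n(n-1)/2}\sum_{F\ \mathrm{bounded}}(-1)^{\dim F}\,(\alpha_F,b_F).
\end{equation}
\end{enumerate}
\end{theorem}

By linearity, \eqref{eq:main} also holds with rational coefficients.

Suppose next that $n=2$.
Let $\rho\colon X\to W$ be a resolution that is an isomorphism
away from the points over the vertices, and put $p:=\pi\circ\rho$.
For a vertex $P$, let $R_P$ be the negative definite lattice spanned by the curves
in $p^{-1}(P)$, and let $R_P^\vee\subset R_P\otimes\QQ$ be its dual.
Let $N_P$ be the preimage in $X$ of a small closed ball about $P$, with boundary $L_P$.
We have the boundary map
\[
\delta_P\colon R_P^\vee=H_2(N_P,L_P;\ZZ)\to H_1(L_P;\ZZ).
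\]
The part of $L_P$ over $\RR^2$ is a graph, whose arcs are cut out by the sheets
and are oriented counterclockwise. Let $Z_P\subset V_P$ be its group of $1$-cycles.

\begin{theorem}\label{thm:surface}
Let $\Arr$ be any real line arrangement with a vertex, and $\pi$ any cover as above.
\begin{enumerate}[{\rm (1)}]
\item The inclusion of the graph induces $Z_P/B_PV_P\cong H_1(L_P;\ZZ)$.
\item For $z\in H_2(X;\ZZ)$, put $a:=\rho_*z$ and $\lambda_P:=\intf{z,\,\cdot\,}|R_P$.
These data identify $H_2(X;\ZZ)$ with the free module
\[
\Bigl\{\,(a,(\lambda_P))\in Z\oplus\bigoplus_PR_P^\vee\ \Bigm|\
a_P\equiv\delta_P(\lambda_P)\bmod B_PV_P\ \text{for all $P$}\,\Bigr\}.
\]
\item We have $\intf{z,z'}=\intf{a,a'}+\sum_P\intf{\lambda_P,\lambda'_P}$,
where $\intf{a,a'}$ is given by~\eqref{eq:main} over $\QQ$.
\end{enumerate}
\end{theorem}

For the standard resolution, Proposition~\ref{prop:delta} writes $\delta_P$
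in terms of sums of sheets.
The lattice $H_2(X;\ZZ)$ is thus given explicitly by the real picture and the monodromy.

The formulas take a closed form for the \emph{double cover} $\omega^2=f$,
where $f$ is a product of real equations of the hyperplanes.
Let $C^+$ be the sheet over $C$ on which $\omega$ or $\omega/\thei$ is positive,
let $C^-$ be the other sheet, and put
\[
\Sigma(C):=C^+-C^-.
\]
The $\Sigma(C)$ with $C$ bounded form a basis of $Z$.
We write $a=\sum a(C)\Sigma(C)$, with $a(C)=0$ for unbounded $C$.
Let $v(G)$ be the number of vertices of a polytope $G$.

Let $n=2$, let $X$ be the minimal resolution of the double plane,
and let $P$ be a vertex lying on $m$ lines.
If $m$ is even, then $p^{-1}(P)$ is a curve $E_P$ of genus $m/2-1$ with $E_P^2=-2$.
If $m$ is odd, it consists of a rational curve $E_P$ with $E_P^2=-(m+1)/2$
and, for each line $\ell\ni P$, a $(-2)$-curve $D_{P,\ell}$ meeting $E_P$ once.
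Number the chambers at $P$ counterclockwise as $C_j=C_{j+2m}$ $(j\in\ZZ)$,
with $f>0$ on $C_0^\circ$.
For $z\in H_2(X;\ZZ)$ with $\rho_*z=a$, we put, suppressing $P$ from the notation,
\[
a_j:=(-1)^{\lfloor j/2\rfloor}a(C_j),\qquad
e:=\intf{z,E_P},\qquad d_\ell:=\intf{z,D_{P,\ell}}.
\]

\begin{theorem}\label{thm:double}
The integers $a(C)$, $e$, $d_\ell$ determine $z$.
They are subject exactly to the following conditions at the vertices.
\begin{itemize}
\item If $m$ is even, then $a_j+a_{j+m}$ depends only on the parity of $j$,
and its two values $y_0,y_1$ satisfy $e\equiv y_0+y_1 \bmod 2$.
\item If $m$ is odd, then the parity of $d_\ell+\sum a(C)$ is independent of $\ell$,
where $C$ runs through the four chambers at $P$ that have an edge on $\ell$.
\end{itemize}
The intersection form is
\[
\intf{z,z'}=\sum_{C\ \mathrm{bounded}}(v(C)-2)\,a(C)a'(C)-\frac12\sum_P\Phi_P,
\]
where $\Phi_P=y_0y_0'+y_1y_1'+ee'$ for even $m$, while for odd $m$
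\[
\Phi_P=\sum_{j=0}^{2m-1}(a_{j+m-1}-a_{j+m+1})\,a'_j+\sum_\ell d_\ell d'_\ell
+\Bigl(2e+\sum_\ell d_\ell\Bigr)\Bigl(2e'+\sum_\ell d'_\ell\Bigr).
\]
\end{theorem}

At a point of even multiplicity $m\ge4$, the first condition imposes linear equations
on the $a(C)$. When there is no such point, we obtain a basis indexed by chambers and curves.

\begin{corollary}\label{cor:basis}
Suppose that every vertex is a node or has odd multiplicity.
Each bounded chamber $C$ has a unique class $\tS(C)\in H_2(X;\ZZ)$ over $\Sigma(C)$
with the following intersection numbers:
$e=-1$ at the nodes on $C$;
$e=1$ and $d_\ell=-1$ for the two lines bounding $C$ at its other vertices;
and $0$ with all remaining exceptional curves.
These classes and the exceptional curves form a basis of $H_2(X;\ZZ)$.
The number $\intf{\tS(C),\tS(C')}$ is
\begin{itemize}
\item $-2$ if $C=C'$, and $-1$ if $C\cap C'$ is an edge;
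\item $-1$ if $C\cap C'$ is a vertex of odd multiplicity $m$ and
the chambers are separated by $m$ lines, or by $m-1$ lines with $m\equiv1\bmod4$;
\item $0$ in all other cases.
\end{itemize}
\end{corollary}

For nodal $\Arr$, the $\tS(C)$ are the vanishing cycles of~\cite{Sh}
with their standard orientations, and Corollary~\ref{cor:basis} is Shimada's theorem.

Finally, let $n$ be arbitrary, and let $\Arr$ be \emph{simple}:
any $k$ hyperplanes with a common point meet in codimension $k$.
The double cover then has toroidal crepant resolutions $\rho\colon X\to W$
(Section~\ref{subsec:toric}),
for instance those obtained by blowing up the pairwise intersections in any order.
If $n$ is even, the fiber over a vertex $P$ has a unique component $D_P$ of dimension $n/2$.
For a simple polytope $G$, we put
\[
\gamma(G):=(-1)^{\lfloor \dim G/2\rfloor}\sum_{F\subset G}(-2)^{\dim F},
\]
the sum being over the non-empty faces, and we put $\gamma(\emptyset)=v(\emptyset)=0$.
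Up to sign, $\gamma(G)$ is the value at $-1$ of the $h$-polynomial,
so it vanishes when $\dim G$ is odd.

\begin{theorem}\label{thm:crepant}
Let $X$ be a toroidal crepant resolution of the double cover of $\CC^n$
branching along a simple real arrangement. Put $c:=2^{\lfloor (n-1)/2\rfloor}$.
Then $H_n(X;\ZZ)$ is free, and there are classes $\tS(C)$, one for each bounded chamber,
with $\rho_*\tS(C)=c\,\Sigma(C)$ and with the following properties.
\begin{enumerate}[{\rm (1)}]
\item If $n$ is odd, the $\tS(C)$ form a basis, and
\[
\intf{\tS(C),\tS(C')}=-\sgn(f|C^\circ)\,\gamma(C\cap C').
\]
\item If $n$ is even, the $\tS(C)$ and the $D_P$ form a basis.
With $\epsilon:=(-1)^{n/2}$, we have $\intf{D_P,D_P}=2\epsilon$ and
\[
\intf{\tS(C),\tS(C')}=\frac{\gamma(C\cap C')+\epsilon\, v(C\cap C')}{2}.
\]
The number $\intf{\tS(C),D_P}$ is $\epsilon$ if $P\in C$, and $0$ otherwise.
\end{enumerate}
\end{theorem}

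The case $n=2$ is again Shimada's theorem.
For $n\ge3$ there is a new feature: $\Sigma(C)$ itself never lifts to an integral class,
and $c$ is the least multiplier for which it does.
For $n\ge3$ and other arrangements or covers,
we determine the lattice $\IH_n(W;\ZZ)$,
but we do not determine the integral homology of a resolution.

Several ingredients come from earlier work.
For local systems of rank one without resonance,
the intersection numbers of chambers were computed by Kita and Yoshida~\cite{KY}.
Lam~\cite{Lam} related them to the inverse of Varchenko's matrix~\cite{Var},
and Eberhardt and Mautner~\cite{EM} express this inverse by $h$-polynomials
for simple arrangements.
Those formulas have poles at resonance, which occurs already for a double plane
with a quadruple point.
Theorem~\ref{thm:IH}\,(1) is an integral form of the description of intersection cohomology
over a field by Finkelberg and Schechtman~\cite{FS},
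and we prove it with the hyperbolic stalks of Kapranov and Schechtman~\cite{KapS}.
Displacing real cycles along $\thei$ times a stratified vector field
is the method of Finashin~\cite{Fin}, who follows Arnold and Viro.
He obtains rational intersection numbers on rational homology manifolds
as integrals of local linking forms with respect to the Euler characteristic,
and he treats double planes and generic hyperplane arrangements in that setting.
The splitting in Theorem~\ref{thm:surface}\,(3) is Mumford's~\cite{Mum}.
What we add is the formula~\eqref{eq:main} for all covers, resonant or not,
and the integral lattices of the resolutions.

The plan is the following.
Section~\ref{sec:term} collects the terminology.
The two parts of Theorem~\ref{thm:IH} are proved in Sections~\ref{sec:IH1} and~\ref{sec:IH2}.
Sections~\ref{sec:surface} and~\ref{sec:double} deal with surfaces,
and Section~\ref{sec:crepant} with crepant resolutions.
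Section~\ref{sec:examples} contains three examples.

\section{Terminology}\label{sec:term}
\subsection{Half-turns}\label{subsec:turns}
For a chamber $C$, choose real equations $l_H$ of the hyperplanes $H\in\Arr$
that are positive on $C^\circ$, and put
\[
U_C:=\{\,z\in\CC^n\mid l_H(z)\notin\thei\RR_{\le0}\ \text{for all $H\in\Arr$}\,\}\subset U .
\]
The map $\Real\colon U_C\to\RR^n$ has convex fibers,
and it has the section $x\mapsto x+\thei(x_0-x)$ for any $x_0\in C^\circ$.
Hence $U_C$ is contractible. It contains the interior of every chamber.
A sheet $s$ over $C$ therefore extends to a unique section of $\pi$ over $U_C$,
and $T_{C'C}\,s$ is by definition the restriction of this section to $C'^\circ$.

If no hyperplane separates $C'$ from both $C$ and $C''$, then
\begin{equation}\label{eq:compose}
T_{C''C'}\,T_{C'C}=T_{C''C}.
\end{equation}
Indeed, for $x'\in C'^\circ$ and $x''\in C''^\circ$,
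the path $x'+(t-\thei t(1-t))(x''-x')$, $0\le t\le 1$, lies in $U_C\cap U_{C'}$.
For the double cover, $T_{C'C}$ multiplies $\omega/|\omega|$ by $(\thei)^d$,
where $d$ is the number of hyperplanes separating $C$ from $C'$.

\subsection{Sheaves}\label{subsec:sheaves}
A \emph{flat} is a non-empty intersection of members of $\Arr$, the whole space included.
The complexified flats stratify $\CC^n$.
All our complexes of sheaves are bounded,
with cohomology locally constant and finitely generated on each stratum.
A complex $\cK$ is \emph{perverse} if, for each stratum $S$ of complex dimension $k$,
the complex $i_S^{-1}\cK$ lies in degrees $\le-k$ and $i_S^!\cK$ lies in degrees $\ge-k$.
Perverse sheaves over $\ZZ$ form an abelian category~\cite[\S2.1]{BBD}.

Let $j\colon U\to\CC^n$ be the inclusion, and put $\cL:=(\pi_*\ZZ)|U$.
Since $j$ is affine, $j_!\cL[n]$ and $Rj_*\cL[n]$ are perverse.
Let $\IC$ be the image of the first in the second.
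By~\cite[2.1.11]{BBD} it is given by Deligne's successive truncations,
so it is the direct image of the intersection complex of $W$.
Thus $\IH_n(W;\ZZ)=H^0_c(\CC^n,\IC)$,
and the intersection form comes from the pairing $\IC\otimes^L \IC\to\ZZ[2n]$
that extends the inner product on $\cL$; see~\cite{GM}.
Our sign convention is that transverse cycles meet positively
when their oriented tangent spaces, taken in order, give the complex orientation.

We use the following fact~\cite[Proposition 3.7.5]{KS}.
Let $\tau$ be a real vector bundle with zero section $\iota$,
and let $\cK$ be \emph{conic}, that is, have cohomology constant along
the open rays in the fibers.
Then $R\tau_*\cK\to\iota^{-1}\cK$ and $\iota^!\cK\to R\tau_!\cK$ are isomorphisms.

A point lies on a complexified hyperplane if and only if its real part lies on the hyperplane
and its imaginary part is parallel to it.
Hence our complexes are conic for $\tau=\Real\colon\CC^n\to\RR^n$.
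Writing $\iota\colon\RR^n\to\CC^n$ for the inclusion, we obtain
\begin{equation}\label{eq:conic}
R\Gamma_c(\CC^n,\cK)=R\Gamma_c(\RR^n,\iota^!\cK),\qquad
(\iota^!\cK)_x=R\Gamma_c(x+\thei\RR^n,\cK).
\end{equation}
The statement on $R\tau_*$, applied to $\pi_*\ZZ$, shows that
the inclusion of the $n$-dimensional polyhedron $\pi^{-1}(\RR^n)$ in $W$
is an isomorphism on cohomology, and hence on homology.
This proves $H_n(W;\ZZ)=Z$.
For the double cover, a chain is a cycle if and only if the sum of its two coefficients
is the same for all chambers. This gives the basis $\Sigma(C)$ of $Z$.

\subsection{Local models}\label{subsec:model}
Take a point of $F^\circ$ as the origin.
The \emph{local model} at $F$ consists of the hyperplanes containing $F$,
together with the local system on their complement that agrees with $\cL$ near the origin.
Its chambers are the cones over the chambers $C\supset F$, and we denote them again by $C$.
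It has the same $V_F$ and $B_F$ as $\Arr$.
In the local model every complex is conic for the scaling of $\CC^n$,
so that $H^k_{\RR^n}(\CC^n,\cK)$ is the stalk of $H^k(\iota^!\cK)$ at the origin.

\section{Proof of Theorem~\ref{thm:IH} (1)}\label{sec:IH1}
Over a field, the next lemma is \cite[Proposition 4.9]{KapS}.

\begin{lemma}\label{lem:exact}
If $\cK$ is perverse, then $\iota^!\cK$ is a sheaf $\cE(\cK)$ placed in degree $0$,
and it is constant on each $F^\circ$.
The functor $\cE$ is exact, and $H^0_c(\CC^n,\cK)=\Gamma_c(\RR^n,\cE(\cK))$.
\end{lemma}
\begin{proof}
A stratum of complex dimension $k$ meets $x+\thei\RR^n$, if at all,
in a manifold of real dimension $k$, on which $\cK$ lies in degrees $\le-k$.
By~\eqref{eq:conic}, the complex $\iota^!\cK$ lies in degrees $\le0$.
If $\dim F=k$, then $F^\circ$ has real codimension $k$ in a stratum of complex dimension $k$.
So $i_{F^\circ}^!\cK$ lies in degrees $\ge0$ for every $F$,
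and therefore so does $\iota^!\cK$.
Constancy on $F^\circ$ follows from local triviality along the strata.
The last two assertions now follow from the long exact sequence and~\eqref{eq:conic}.
\end{proof}

By base change, $\cV:=\cE(Rj_*\cL[n])$ is the direct image of the constant sheaves $V_C$
on the open chambers.
Its stalk on $F^\circ$ is $V_F$, and $\Gamma_c(\RR^n,\cV)=\Vb$.

We pass to the local model at $F$.
Let $\Delta\subset\RR^n$ be a closed ball about the origin, and put $Y:=\RR^n+\thei\Delta$.
For conic $\cK$, enlarging the support gives an isomorphism
$H^0_{\RR^n}(\CC^n,\cK)\cong H^0_Y(\CC^n,\cK)$.
For each chamber $C$, choose $y_C\in C^\circ\cap\Delta$.
The space $\RR^n+\thei y_C$ is closed in $\CC^n$ and is contained in $U_C$.
We orient it like $\RR^n$.
A sheet $s$ over $C$ lifts it to $W$, and so defines a class
\[
u_s\in H^0_Y(\CC^n,j_!\cL[n]).
\]
These cycles are a variant of the top cells of Salvetti~\cite{Sal}.

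\begin{lemma}\label{lem:us}
The classes $u_s$ form a basis of the stalk of $\cE(j_!\cL[n])$ on $F^\circ$.
The image of $u_s$ in $V_F$ is $B_Fs$.
\end{lemma}
\begin{proof}
By~\eqref{eq:conic}, restriction to $\thei\RR^n$ identifies the stalk with
$\bigoplus_CH^n_c(\thei C^\circ,\cL)$.
The space $\RR^n+\thei y_C$ meets $\thei\RR^n$ transversely in the single point $\thei y_C$.
So the $u_s$ restrict, up to sign, to the obvious basis.

For any chamber $C'$, the tube $C'^\circ+\thei\RR^n$ lies in $U_C$.
Inside it, translation moves the lift of $C'^\circ+\thei y_C$ to the sheet $T_{C'C}\,s$.
This sheet is therefore the component over $C'$ of the image of $u_s$.
\end{proof}

Since $\cE$ is exact, $\cE(\IC)$ is the subsheaf of $\cV$ with stalks $B_FV_F$.
Lemma~\ref{lem:exact} identifies $\IH_n(W;\ZZ)$ with the set of $a\in\Vb$
such that $a_F\in B_FV_F$ for all $F$.
A section of $\cV$ that belongs to this subsheaf at a vertex $P$ belongs to it near $P$,
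and hence on every face containing $P$.
So it suffices to impose the condition at the vertices.
\qed

\section{Proof of Theorem~\ref{thm:IH} (2)}\label{sec:IH2}
\subsection{A vector field}
Let $Q$ be a closed cube whose interior $Q^\circ$ contains all the vertices.
For a face $F$, let $x_F\in F^\circ\cap Q^\circ$ be the barycenter of $F\cap Q$.
Let $TF$ be the vector space parallel to $F$.
Let $A_F$ be the linear map that is $-1$ on $TF$ and $+1$ on its orthogonal complement.
We regard $A_F$ as a vector field with origin $x_F$.
It is tangent to every hyperplane containing $F$.

\begin{lemma}\label{lem:field}
There is a continuous vector field $\xi$ on $Q^\circ$, tangent to every face,
that vanishes only at the points $x_F$ and equals $A_F$ near $x_F$.
\end{lemma}
\begin{proof}
The arrangement cuts $Q$ into polytopes. Take their barycentric subdivision.
On a maximal simplex with vertices $x_0,\dots,x_n$,
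where $x_j$ is the barycenter of a polytope of dimension $j$, we put
\[
\xi_0\Bigl(\sum_j t_jx_j\Bigr):=\sum_{i<j}t_it_j(x_j-x_i)=\sum_j\varepsilon_jt_jx_j,
\qquad \varepsilon_j:=\sum_{i<j}t_i-\sum_{i>j}t_i .
\]
This field is continuous and tangent to the faces.
For the largest $j$ with $t_j>0$, we have $\varepsilon_j=1-t_j$.
So $\xi_0$ vanishes only at the barycenters, and those in $Q^\circ$ are the $x_F$.

Let $x_k=x_F$, and let $x\ne x_F$ be a point of the simplex with $t_k>1/2$.
Then $\varepsilon_j>0$ for $j>k$ and $\varepsilon_j<0$ for $j<k$, and
\[
x-x_k=\sum_{j\ne k} t_j(x_j-x_k),\qquad \xi_0(x)=\sum_{j\ne k}\varepsilon_jt_j(x_j-x_k).
\]
Suppose that $t_j>0$ for some $j>k$.
Modulo $TF$, the vectors $x_j-x_k$ $(j>k)$ are independent,
and both $\xi_0(x)$ and $A_F(x)$ are non-zero combinations of them with coefficients $\ge0$.
Otherwise, both are non-zero combinations of the independent vectors $x_j-x_k$ $(j<k)$
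with coefficients $\le0$.
In either case no convex combination of $\xi_0(x)$ and $A_F(x)$ vanishes.
Interpolating between $\xi_0$ and $A_F$ in a small ball about each $x_F$ gives $\xi$.
\end{proof}

\subsection{The displacement}
On $\Omega:=Q^\circ+\thei\RR^n$, consider the isotopy
\[
g_t(z):=z+\thei t\,\xi(\Real z)\qquad(0\le t\le1).
\]
It preserves every complexified hyperplane, because $\xi$ is tangent to the faces.
It lifts to $\cL$, and so acts on $\IC$.
Being isotopic to the identity, $g_1$ acts trivially on $H^0_c(\Omega,\IC)$.

By Section~\ref{sec:IH1}, the classes $a$ and $b$ are represented by classes
supported in the union of the bounded faces.
Then $g_{1*}b$ is supported in $\{x+\thei\xi(x)\}$,
which meets $\RR^n$ only at the points $x_F$.
Hence $\intf{a,b}=\intf{a,g_{1*}b}$ is a sum of local terms $I_F$,
each depending only on the germs at $x_F$.
If $F$ is unbounded, then $b_F=0$ and $I_F=0$.

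We compute $I_F$ in the local model at $F$, where $g_t(z)=z+\thei tA_F\Real z$.
It is the integral of the cup product of the classes $a_F$ and $g_{1*}b_F$,
which are supported in $\RR^n$ and $g_1(\RR^n)$.
Since $A_F$ is invertible, $Y\cap g_1(\RR^n)$ is compact.
We may therefore replace $a_F$ by its image in $H^0_Y(\CC^n,\IC)$.
If $\alpha_F=\sum\alpha_s\,s$, then by Lemma~\ref{lem:us} this image is
represented by $\sum\alpha_su_s$.

Let $s$ be a sheet over $C$.
The space $\RR^n+\thei y_C$ meets $g_1(\RR^n)$ transversely at one point $x+\thei y_C$,
where $x=A_F^{-1}y_C\in C^\circ$.
This point lies in $U$.
There $u_s$ is the continuation of $s$ along the segment $t\mapsto g_t(x)$,
and $g_{1*}b_F$ is the continuation of $b_C$ along the same segment.
So the intersection number is $(s,b_C)$ times a sign.
For a positive basis $w_1,\dots,w_n$ of $\RR^n$, the sign is that of the frame
\[
w_1,\dots,w_n,\ \thei A_Fw_1,\dots,\thei A_Fw_n
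\]
relative to the complex orientation, namely $(-1)^{n(n-1)/2}\det A_F$.
Since $\det A_F=(-1)^{\dim F}$, we obtain
\[
I_F=(-1)^{n(n-1)/2}(-1)^{\dim F}(\alpha_F,b_F).
\]
This proves~\eqref{eq:main}.
\qed

\section{Proof of Theorem~\ref{thm:surface}}\label{sec:surface}
In this section $n=2$, and homology has coefficients in $\ZZ$.
Note that $W$ is smooth away from the points over the vertices.

\subsection{Proof of assertion (1)}
We work in the local model at $P$.
Let $\cK$ be the derived direct image to $\CC^2$ of the restriction of $\pi_*\ZZ[2]$
to $\CC^2\setminus\{P\}$.
Then $\IC=\tau_{\le-1}\cK$.
The complex $\tau_{\ge0}\cK$ is supported at $P$, and its $H^0$ is $H^2(L_P)=H_1(L_P)$.
The group $H^0_{\RR^2}(\CC^2,\cK)$ is the second Borel--Moore homology of
$\pi^{-1}(\RR^2\setminus\{P\})$, which is $Z_P$.
Its map to $H_1(L_P)$ is induced by the inclusion of the graph.
We have $H^0_{\RR^2}(\CC^2,\IC)=B_PV_P$ and $H^1_{\RR^2}(\CC^2,\IC)=0$
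by Section~\ref{sec:IH1}.
The truncation triangle thus gives the exact sequence
\[
0\to B_PV_P\to Z_P\to H_1(L_P)\to0 .
\]
This is the assertion. \qed

\subsection{Proof of assertions (2) and (3)}
Let $N$ and $L$ be the unions of the $N_P$ and of the $L_P$,
and let $X_0$ be the closure of $X\setminus N$.
Since $\rho(N)$ is a disjoint union of cones, excision gives
\[
H_2(X,L)=H_2(X_0,L)\oplus H_2(N,L)=Z\oplus\bigoplus_PR_P^\vee .
\]
The boundary map to $H_1(L)$ sends $(a,(\lambda_P))$ to $(\delta_P(\lambda_P)-[a_P])_P$.
The map $H_2(L)\to H_2(N)$ is zero, because $H_2(N)\to H_2(N,L)$
is the sum of the injections $R_P\to R_P^\vee$.
Hence $H_2(L)\to H_2(X)$ is zero, and $H_2(X)$ is the kernel of the boundary map.
This is (2).

Regard $\lambda_P$ as an element of $R_P\otimes\QQ$.
A multiple of $z-\sum\lambda_P$ is an integral class orthogonal to all exceptional curves,
so it comes from $H_2(X_0)$.
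For cycles in $X_0$, the intersection numbers in $X$ and in $\IH_2(W)$ agree.
Thus the decomposition $z=(z-\sum\lambda_P)+\sum\lambda_P$ gives (3).
\qed

\subsection{The map $\delta_P$}
The \emph{standard resolution} is obtained by blowing up the vertices,
normalizing in $W$, and resolving minimally the resulting cyclic quotient singularities
\cite[III.5]{BHPV}.
Over a point $w\in\pi^{-1}(P)$ it has a central curve $E$, which covers the exceptional line.
For each branch at $w$ of the preimage of a line of $\Arr$,
there is a possibly empty chain of rational curves joining $E$
to the strict transform of the branch.
We write $D^\vee\in R_P^\vee$ for the dual basis vector belonging to a curve $D$.

The map $\delta_P$ vanishes on $R_P$.
If $D$ is a curve of a chain, the relation $D\equiv0\bmod R_P$ expresses
the dual vector of its neighbor on the side of $E$
by $D^\vee$ and the dual vector of its other neighbor, if there is one.
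Hence $\delta_P$ is determined by its values on the dual vectors of the central curves
and of the last curves of the chains.

Number the chambers at $P$ counterclockwise as $C_j=C_{j+2m}$.
Let $\sigma$ be the permutation of the sheets at $P$ that is $T_{C_{j+1}C_j}$ over $C_j$.
By~\eqref{eq:compose}, we have $T_{C_{j+k}C_j}=\sigma^k$ for $0\le k\le m$.
Going counterclockwise, each sheet begins and ends at a lift of an edge through $P$.

\begin{proposition}\label{prop:delta}
\begin{enumerate}[{\rm (1)}]
\item If $E$ is the central curve over $w$, then $\delta_P(E^\vee)$ is the sum
of the sheets in the $\sigma$-orbit of any sheet at $w$.
\item Let $D$ be the last curve of a chain.
Let $s$ be a sheet beginning at a lifted edge that lies on the corresponding branch.
Let $k>0$ be minimal such that $\sigma^{k-1}s$ ends at the same lifted edge.
Then $\delta_P(D^\vee)=s+\sigma s+\dots+\sigma^{k-1}s$.
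\end{enumerate}
\end{proposition}
\begin{proof}
Take $P$ as the origin.
The class $\delta_P(D^\vee)$ is the boundary of any holomorphic disk
that meets $D$ transversely once and misses the other exceptional curves.
In (2) we take the strict transform of the branch.
In (1) we take that of a branch of the preimage of $\CC x$,
where $x$ is interior to a chamber.
In both cases the boundary is a component of the preimage of a circle
$\{e^{\thei\theta}x\}$ with $x$ real.

Let $s$ lie over $C$, so that $x$ lies in $C^\circ$ in case (1),
and on the edge at which $C$ begins in case (2).
Choose a real vector $y$ such that $(x,y)$ is a positive basis, and consider
\[
h(\theta,\kappa):=\cos\theta\cdot x+\sin\theta\cdot\bigl(\kappa y+(1-\kappa)\thei x\bigr),
\qquad 0\le\theta\le\pi,\quad 0\le\kappa\le1 .
\]
The map $h$ avoids the origin, and it sends the interior of the rectangle into $U_C$.
We lift it there by the section $s$.
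Since $\pi$ is finite, the lift extends continuously to the closed rectangle.
It is a homotopy, with fixed end points, from a lift of half of the circle
to the real path running through the sheets $s,\sigma s,\sigma^2s,\dots$ from $x$ to $-x$.
We repeat this with $-x$ and $\sigma^ms$, and so on, until the lifted circle closes.
This happens at the first return to $s$ in case (1),
and to the lifted edge in case (2).
\end{proof}

\section{Proof of Theorem~\ref{thm:double} and Corollary~\ref{cor:basis}}\label{sec:double}
For the double plane, the standard resolution has the exceptional curves listed
in Section~\ref{sec:intro}, and it is minimal.
Fix a vertex $P$ of multiplicity $m$.
For $j\in\ZZ$, let $s_j:=\sigma^jC_0^+$ be the sheet over $C_j$
on which $\omega\in(\thei)^j\,\RR_{>0}$, and let $\bar s_j$ be the other one. We put
\[
\Sigma_j:=s_j-\bar s_j=(-1)^{\lfloor j/2\rfloor}\Sigma(C_j),
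\qquad\text{so that}\qquad a_P=\sum_{j=0}^{2m-1}a_j\Sigma_j .
\]
We have $\Sigma_{j+2m}=(-1)^m\Sigma_j$.
For $0\le k\le m$, the sheet $T_{C_{j-k}C_j}s_j$ is $s_{j-k}$ if $k$ is even,
and $\bar s_{j-k}$ if $k$ is odd.

\subsection{The conditions}
Let $m$ be even.
By Proposition~\ref{prop:delta}, the cycle $\mu:=\sum_{j=0}^{2m-1}s_j$
represents $\delta_P(E_P^\vee)$.
Together with $\Sigma_0,\dots,\Sigma_{2m-1}$ it forms a basis of $Z_P$.
Putting $S_j:=\Sigma_{j-1}+\Sigma_{j-3}+\dots+\Sigma_{j-m+1}$, we have
\[
B_Ps_j=\mu-S_j,\qquad B_P\bar s_j=\mu-\sum_{i=0}^{2m-1}\Sigma_i+S_j .
\]
The relations $S_j=\mu$ imply $\Sigma_{j+m}=\Sigma_j$.
Hence $Z_P/B_PV_P$ has generators $\mu$ and $\Sigma_j$ $(j\in\ZZ/m\ZZ)$
with defining relations
\[
\sum_{j\ \mathrm{even}}\Sigma_j=\sum_{j\ \mathrm{odd}}\Sigma_j=\mu,\qquad 2\mu=0 .
\]
In this group $a_P=e\mu$ holds exactly under the first condition of Theorem~\ref{thm:double}.

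Let $m$ be odd.
The group $R_P^\vee/R_P$ has the relations
$E_P^\vee=2D_{P,\ell}^\vee$ and $\sum_\ell D_{P,\ell}^\vee=\frac{m+1}{2}E_P^\vee$.
Doubling the second relation gives $E_P^\vee=0$.
So the group is $(\ZZ/2\ZZ)^m/(1,\dots,1)$, generated by the $D_{P,\ell}^\vee$.
By the exact sequence of $(N_P,L_P)$, the map $\delta_P$ is injective on it.
Let $\ell_j$ be the line between $C_{j-1}$ and $C_j$.
Proposition~\ref{prop:delta} gives $\delta_P(D_{P,\ell_j}^\vee)=s_j+\dots+s_{j+2m-1}$, and hence
\[
\delta_P\bigl(D_{P,\ell_j}^\vee-D_{P,\ell_{j+1}}^\vee\bigr)=s_j-s_{j+2m}=\Sigma_j .
\]
So $[a_P]=\delta_P(\lambda_P)$ is the second condition of Theorem~\ref{thm:double}.

\subsection{The intersection form}
Each $B_F$ commutes with the deck transformation.
In~\eqref{eq:main} we may therefore take $\alpha_F$ in the rational span of the $\Sigma(C)$,
which are orthogonal of square $2$.
Since $\intf{a,a'}$ is symmetric, we may also replace each term $(\alpha_F,a'_F)$
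by its symmetric part $q_F$.

A chamber has $q_C=2a(C)a'(C)$.
For the edge $F$ between $C$ and $C'$, we have $B_F=1+\sigma$,
where $\sigma$ is orthogonal and $\sigma^2=-1$.
So $B_F^{-1}=(1-\sigma)/2$ and $q_F=a(C)a'(C)+a(C')a'(C')$.
Hence
\begin{equation}\label{eq:aa}
\intf{a,a'}=\sum_C(v(C)-2)\,a(C)a'(C)-\sum_Pq_P .
\end{equation}

On the span of the $\Sigma_j$ at $P$, the operator $\sigma$ is orthogonal
with $\sigma^{2m}=(-1)^m$, and
\[
B_P=\sum_{k=0}^{m}\sigma^k+\sum_{k=1}^{m-1}(-\sigma^{-1})^k .
\]
Summing the geometric series gives
\begin{equation}\label{eq:inverse}
(\sigma^{-1}-\sigma)\,B_P=2(1-\sigma^m).
\end{equation}
If $m$ is odd, then $B_P^{-1}=(\sigma^{-1}-\sigma)(1+\sigma^m)/4$.
Its symmetric part is $(\sigma^{m-1}-\sigma^{m+1})/4$.
Since $a_{j+2m}=-a_j$, we get
\[
q_P=\frac12\sum_{j=0}^{2m-1}(a_{j+m-1}-a_{j+m+1})\,a'_j .
\]
If $m$ is even, we split $a_P$ orthogonally into the eigenspaces of $\sigma^m$.
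Where $\sigma^m=-1$, the inverse of $B_P$ is the skew operator $(\sigma^{-1}-\sigma)/4$,
which contributes nothing.
The other component of $a_P$ is $\frac12\sum_jy_{j\bmod2}\,\Sigma_j$.
It is fixed by $\sigma^2$, so $B_P$ multiplies it by $m$.
Hence $q_P=(y_0y_0'+y_1y_1')/2$.

It remains to compute $\intf{\lambda_P,\lambda_P'}$. For even $m$ it is $-ee'/2$.
For odd $m$, the curves $D_{P,\ell}$ and the divisor $2E_P+\sum_\ell D_{P,\ell}$
form an orthogonal basis of $R_P\otimes\QQ$, all of square $-2$. Therefore
\[
\intf{\lambda_P,\lambda_P'}=-\frac12\sum_\ell d_\ell d_\ell'
-\frac12\Bigl(2e+\sum_\ell d_\ell\Bigr)\Bigl(2e'+\sum_\ell d_\ell'\Bigr).
\]
Now Theorem~\ref{thm:double} follows from~\eqref{eq:aa} and Theorem~\ref{thm:surface}.
\qed

\subsection{Proof of Corollary~\ref{cor:basis}}
The prescribed numbers satisfy the conditions of Theorem~\ref{thm:double},
so $\tS(C)$ exists and is unique.
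By Theorem~\ref{thm:surface}, the kernel of $\rho_*$ is
$\bigoplus\ker\delta_P=\bigoplus R_P$. This gives the basis.

For the pair $\tS(C),\tS(C')$, only common vertices $P$ contribute.
Let $k$ be the number of lines separating $C$ from $C'$.
At a node we find $\Phi_P=2,1,0$ for $k=0,1,2$.
For odd $m$ we have $2e+\sum d_\ell=0$.
The sum $\sum d_\ell d'_\ell$ is $2$ for $k=0,m$, is $1$ for $k=1,m-1$, and is $0$ otherwise.
The first sum in $\Phi_P$ is $(-1)^{(m-1)/2}$ for $k=m-1$, and is $0$ otherwise.
Substitution gives the stated values.
\qed

\section{Proof of Theorem~\ref{thm:crepant}}\label{sec:crepant}
\subsection{Toroidal crepant resolutions}\label{subsec:toric}
Near a point lying on exactly $k$ hyperplanes, $W$ is the product of a smooth factor and
\[
\{\,\omega^2=x_1\cdots x_k\,\},
\]
where the $x_i$ are real equations of these hyperplanes and $\omega$ has been divided by a unit.
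This is the toric variety of the cone $\RR_{\ge0}^k$ and the lattice
$N_k:=\{v\in\ZZ^k\mid\sum v_i\ \text{even}\}$.
Let $\mathbf e_1,\dots,\mathbf e_k$ be the unit vectors.
We call a projective resolution $\rho\colon X\to W$ \emph{toroidal crepant} if,
in each such chart, it is given by a regular triangulation of the simplex with vertices
$2\mathbf e_1,\dots,2\mathbf e_k$ that is unimodular for $N_k$.
The vertices of the triangulation are of the form $\mathbf e_i+\mathbf e_j$.

To obtain an example, blow up the intersections of the strict transforms
of pairs of hyperplanes, in any order,
and take the double cover along the resulting disjoint strict transforms (cf.~\cite{CH}).
Locally these blow-ups are the star subdivisions at the vectors $\mathbf e_i+\mathbf e_j$.

The components of the fiber over the origin correspond to the minimal interior simplices.
An interior simplex with $r$ vertices gives a subvariety of dimension $k-r$.
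Its vertices involve all $k$ coordinates, so $r\ge k/2$.
If $r=k/2$, the vertices add up to $(1,\dots,1)$,
so there is at most one such simplex.
If $k$ is even, there is one: the vector $(1,\dots,1)\in N_k$ is a positive integral combination
of the vertices of an interior simplex, with coefficients adding up to $k/2$.
Thus the fibers over a stratum of codimension $k$ have dimension $\le k/2$,
and for even $k>0$ they have exactly one component of dimension $k/2$.

Put $p:=\pi\circ\rho$ and $\cK:=Rp_*\ZZ[n]$.
The complex $\cK$ is self-dual, and the bound on the fibers shows that it is perverse.
The same bound applies with coefficients in $\ZZ/q\ZZ$ for each prime $q$.
By Lemma~\ref{lem:exact}, the stalks of $\cE:=\cE(\cK)$ are therefore torsion-free, and
\[
H_n(X;\ZZ)=\Gamma_c(\RR^n,\cE)
\]
is free.
The decomposition theorem for semismall maps \cite{BBD,dCM} gives
\begin{equation}\label{eq:decomp}
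\cK\otimes\QQ=(\IC\otimes\QQ)\oplus\bigoplus_\Lambda\QQ_{\Lambda\otimes\CC}[\dim \Lambda],
\end{equation}
where $\Lambda$ runs through the flats of even positive codimension.
The summands are semisimple with distinct supports, so they are mutually orthogonal.
The functor $\cE$ takes the summand indexed by $\Lambda$ to a constant sheaf on the real flat $\Lambda$.

\subsection{The rational intersection form}
Let $F$ have codimension $k$.
Let $\sigma_1,\dots,\sigma_k$ be the operators on $V_F$ given by the positive half-turns
around the hyperplanes containing $F$.
By~\eqref{eq:compose}, they commute and $B_F=\prod(1+\sigma_i)$.
On the invariant part of $V_F\otimes\QQ$, the image of $B_F$
is spanned by the sum of all sheets.
On the span of the $\Sigma(C)$, we have $\sigma_i^2=-1$ and
$B_F^{-1}=2^{-k}\prod(1-\sigma_i)$.
With~\eqref{eq:decomp}, this yields an orthogonal decomposition
\[
H_n(X;\QQ)=\Bigl(\bigoplus_{C\ \mathrm{bounded}}\QQ\,\Sigma(C)\Bigr)\oplus\bigoplus_P\QQ\,D_P ,
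\]
in which the second sum is present only for even $n$.

Let $G:=C\cap C'$ be non-empty of codimension $d$.
By Section~\ref{subsec:turns}, we have $T_{C'C}\Sigma(C)=\eta\,\Sigma(C')$ with
$\eta=(-1)^{\lfloor d/2\rfloor}\sgn(f|C^\circ)^d$.
Formula~\eqref{eq:main} gives
\[
\intf{\Sigma(C),\Sigma(C')}=(-1)^{\lfloor n/2\rfloor}(-1)^d\eta\cdot2^{1-n}
\sum_{F\subset G}(-2)^{\dim F}.
\]
By the Dehn--Sommerville relations, the sum vanishes unless $d\equiv n\bmod2$. Hence
\begin{equation}\label{eq:rational}
\intf{\Sigma(C),\Sigma(C')}=\bigl(-\sgn(f|C^\circ)\bigr)^n\,2^{1-n}\,\gamma(C\cap C').
\end{equation}

\subsection{The lattice at a vertex}
Let $P$ be a vertex of a chamber $C$.
We replace $X$ by the toric model at $P$,
with coordinates in which $C$ is the orthant $O:=\RR_{\ge0}^n$.
The germs at $P$ of sections of $\cE$ supported in $O$ and in $-O$ form the free modules
\[
M:=H^0_O(\CC^n,\cK),\qquad M^-:=H^0_{-O}(\CC^n,\cK).
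\]
By~\eqref{eq:decomp}, the space $M\otimes\QQ$ has the basis $\Sigma(O)$ if $n$ is odd,
and the basis $\Sigma(O),D_P$ if $n$ is even.
Since $O\cap(-O)=\{P\}$, the cup product gives a pairing $M\times M^-\to\ZZ$.

\begin{lemma}\label{lem:perfect}
This pairing is perfect.
\end{lemma}
\begin{proof}
We first show that the restriction
\begin{equation}\label{eq:restrict}
R\Gamma_O(\CC^n,\cK)\to R\Gamma_{\{P\}}(-O,\cK|{-O})=R\Gamma_c(-O,\cK)
\end{equation}
is an isomorphism. The equality here holds because $\cK$ is conic.
Both $R\Gamma(\CC^n,\cK)$ and $R\Gamma(-O,\cK)$ are the stalk at $P$.
So we have to compare the cohomology of $\CC^n\setminus O$ and of $(-O)\setminus\{P\}$.
Cover them by the open sets $x_i\notin\RR_{\ge0}$.
The intersections indexed by a non-empty set $I$ are
\[
(\CC\setminus\RR_{\ge0})^I\times\CC^{I^c}\qquad\text{and}\qquad
\RR_{<0}^I\times\RR_{\le0}^{I^c}.
\]
On both, $\cK$ is constant along the contractible first factor and conic in the second.
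So both have as cohomology the stalk at the point with $x_i=-1$ for $i\in I$
and $x_i=0$ otherwise.
The Mayer--Vietoris spectral sequence proves the claim.

Verdier duality and~\eqref{eq:restrict} now give an exact sequence
\[
0\to\Ext(H^1_O(\CC^n,\cK),\ZZ)\to M^-\to\Hom(M,\ZZ)\to0,
\]
whose last map is induced by the pairing.
The first term is finite and $M^-$ is free, so this map is bijective.
\end{proof}

\begin{lemma}\label{lem:M}
If $n$ is odd, then $M$ is generated by $c\,\Sigma(O)$.
If $n$ is even, then $M$ has the basis $c\,\Sigma(O)+\frac12D_P$, $D_P$,
and $\intf{D_P,D_P}=2\epsilon$.
\end{lemma}
\begin{proof}
The element $(-1,\dots,-1,(\thei)^n)$ of the torus induces an isomorphism $M\cong M^-$
that sends $\Sigma(O)$ to $\pm\Sigma(-O)$ and fixes $D_P$.
Through it, Lemma~\ref{lem:perfect} gives a unimodular bilinear form $\beta$ on $M$.
By~\eqref{eq:decomp}, the vectors $\Sigma(O)$ and $D_P$ are orthogonal for $\beta$ on both sides.
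The map $(y_i)\mapsto(y_1^2,\dots,y_n^2,\prod y_i)$ presents $W$ as a quotient of $\CC^n$
by a group of order $2^{n-1}$.
It pulls $\Sigma(O)$ and $\Sigma(-O)$ back to $\pm\RR^n$ and $\pm\thei\RR^n$. Hence
\[
\beta(\Sigma(O),\Sigma(O))=\pm2^{1-n}.
\]
The coefficients of $\Sigma(O)$ in the elements of $M$ are multiplicities of a sheet,
so they form an ideal $c'\ZZ$ with $c'>0$.

If $n$ is odd, unimodularity gives $c'^2\,2^{1-n}=1$, that is, $c'=c$.

Let $n$ be even.
The elements of $M\cap\QQ D_P$ are the sections supported at $P$,
which form $H_n(p^{-1}(P);\ZZ)=\ZZ D_P$.
So $M$ has a basis $c'\Sigma(O)+rD_P$, $D_P$ with $r\in\QQ$, and unimodularity reads
\[
c'^2\,2^{1-n}\,|\intf{D_P,D_P}|=1 .
\]
Along an edge of $O$, the model is the product of a line and a toric model of dimension $n-1$.
Restricting a germ in $M$ to a point of this edge, and applying the odd case,
we find $c'=2^{(n-2)/2}\,t$ with $t$ an integer.
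Then $t^2\,|\intf{D_P,D_P}|=2$, which forces $c'=c$ and $|\intf{D_P,D_P}|=2$.
Pairing the two basis vectors shows that $2r\in\ZZ$.
We cannot have $r\in\ZZ$, because $\beta(c\,\Sigma(O),c\,\Sigma(O))=\pm1/2$.
So we may take $r=1/2$.

For the sign, we use the Hodge index theorem for semismall maps \cite[Theorem 2.4.1]{dCM}:
for a semismall map from a smooth projective variety of even dimension $n$
onto a projective variety,
$(-1)^{n/2}$ times the intersection form is positive definite
on the $n/2$-dimensional components of a fiber.
Reflecting our fan in the coordinate hyperplanes gives a complete smooth fan for $N_n$.
If $\psi$ is a strictly convex support function of the original fan, then
$\psi(|v_1|,\dots,|v_n|)+\kappa\sum|v_i|$ is one for the new fan when $\kappa$ is large.
The resulting smooth projective variety contains the model as an open set,
and its map to $(\PP^1)^n$ is semismall.
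Therefore $\intf{D_P,D_P}=2\epsilon$.
\end{proof}

\subsection{The basis}
For a bounded chamber $C$, we put
\[
\tS(C):=\begin{cases}
c\,\Sigma(C)&\text{if $n$ is odd},\\
c\,\Sigma(C)+\frac12\sum_{P\in C}D_P&\text{if $n$ is even}.
\end{cases}
\]
This is a section of $\cE\otimes\QQ$ supported in $C$.
By Lemma~\ref{lem:M} it is integral at every vertex, and hence on every face.
So $\tS(C)\in H_n(X;\ZZ)$.

Let $z\in H_n(X;\ZZ)$, and suppose that $\rho_*z=\sum a(C)\Sigma(C)$ is not zero.
Take a generic linear function on $\RR^n$.
Let $P$ be its minimum point on the union of the chambers with $a(C)\ne0$.
Exactly one of the $2^n$ chambers at $P$ has its minimum at $P$. Call it $C$.
The germ of $z$ at $P$ is supported in $C$,
so $c$ divides $a(C)$ by Lemma~\ref{lem:M}.
Subtracting a multiple of $\tS(C)$ reduces the number of non-zero coefficients.
After finitely many steps we reach a class with $\rho_*z=0$.
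It is zero if $n$ is odd.
If $n$ is even, it is a rational combination of the $D_P$,
and an integral one by Lemma~\ref{lem:M}.
This proves the assertions on the basis.

Finally, $c^2\,2^{1-n}$ is $1$ for odd $n$ and $1/2$ for even $n$.
The Gram matrix follows from~\eqref{eq:rational} and $\intf{D_P,D_P}=2\epsilon$.
\qed

\section{Examples}\label{sec:examples}
\begin{example}
Consider the double plane branching along the eight lines
$x=0$, $x=\pm1$, $y=0$, $y=\pm1$, $y=\pm x$.
There are four nodes, four triple points, and a quadruple point at the origin.
The bounded chambers are the triangles $C_0,\dots,C_7$ around the origin.
The linear conditions of Theorem~\ref{thm:double} are
\[
\sum_{j\ \mathrm{even}}a(C_j)=\sum_{j\ \mathrm{odd}}a(C_j)=0 .
\]
So no non-zero multiple of a single $\Sigma(C_j)$ lifts to $X$,
and $H_2(X;\ZZ)$ has rank $6+21=27$.
Take the class $z$ over $\Sigma(C_0)-\Sigma(C_2)$ with $e=1$ at the origin,
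and with the numbers coming from Corollary~\ref{cor:basis} at the other vertices.
We find $\intf{z,z}=2-\frac12(2+8)=-3$.
The parity agrees with Wu's formula,
since the divisor of $dx\wedge dy/\omega$ is minus the elliptic curve over the origin.
\end{example}

\begin{example}
Let $W$ be the affine Fermat variety $y_0^d+\dots+y_n^d=1$,
viewed as a cover of $\{\sum x_i=1\}$ by $x_i=y_i^d$.
Let $t_0,\dots,t_n$ be the positive meridians, which generate the deck group,
and let $s$ be a sheet over the simplex.
Theorem~\ref{thm:IH} shows that $H_n(W;\ZZ)$ is generated by the translates of
$a:=\prod(1-t_i)\,s$.
For the face $x_i=0$ $(i\in I)$, we can choose $\alpha_F$ with component
$\prod_{i\notin I}(1-t_i)\,s$ over the simplex.
The alternating sum of these components is $(1-t_0\cdots t_n)s$.
Hence, for every cycle $b$,
\[
\intf{a,b}=(-1)^{n(n-1)/2}\bigl((1-t_0\cdots t_n)s,\,b\bigr).
\]
This recovers the classical intersection form of Pham's cycles~\cite{Pham}.
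\end{example}

\begin{example}
Take eight real planes in general position in $\PP^3$, and send one of them to infinity.
Let $\widetilde X$ be the Calabi--Yau double octic obtained by blowing up the double lines,
and let $X$ be its part over $\CC^3$.
There are $20$ bounded chambers.
By Theorem~\ref{thm:crepant}, the classes $\tS(C)$ over $2\Sigma(C)$ form a basis of $H_3(X;\ZZ)$.
The number $\intf{\tS(C),\tS(C')}$ is $-\sgn(f|C^\circ)$ times
\[
k-4\ \ \text{if $C\cap C'$ is a $k$-gon},\qquad
1\ \ \text{if $C\cap C'$ is a vertex},\qquad 0\ \ \text{otherwise}.
\]
Consider the matrix indexed by the bounded chambers with entries
\[
(-q)^{d(C,C')}\sum_{F\subset C\cap C'}(q^2-1)^{\dim F},
\]
where $d(C,C')$ counts the separating planes.
At $q=\thei$ it is our Gram matrix, up to sign and conjugation by a diagonal matrix.
For seven planes in general position, its determinant is a power of
$1+q^2+\dots+q^{12}$ by~\cite[Theorem 1.4]{EM}, and this equals $1$ at $q=\thei$.
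So the Gram matrix is unimodular.
Since $b_3(\widetilde X)=20$ (see~\cite{GSSZ}),
the twenty classes $\tS(C)$ form a basis of $H_3(\widetilde X;\ZZ)$ modulo torsion.
For these double octics, this gives the polyhedral basis and the intersection rule
sought in~\cite{CvS}.
\end{example}

\end{document}
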